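# A short proof of measure equivalence rigidity for higher rank lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Furman proved that a countable group which is measure equivalent to a lattice in a simple Lie group of higher rank is itself such a lattice, up to finite groups, and that every coupling factors onto a standard one. We derive the complete theorem from one application of Zimmer's cocycle superrigidity and textbook results. In particular, we do not use Ratner's measure classification theorem, on which the earlier proofs depend.

## 1. Introduction and statement of the main result

This paper concerns the following relation between countable groups, due to Gromov.

*Definition* 1.1 ([Gr, 0.5.E]). An *ME coupling* of $\Gamma$ with $\Lambda$ is a standard infinite measure space $(\Sigma,\sigma)$ with a left $\Gamma$-action and a right $\Lambda$-action. The actions are required to commute, to preserve $\sigma$, and to be free with fundamental domains of finite measure. Groups which have a coupling are called *measure equivalent* (ME).

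*Example* 1.2. Two lattices in a noncompact, locally compact, second countable group are coupled by that group, with its Haar measure.

Furman [Fu1, Theorem 3.1] showed that in higher rank this example accounts for the whole ME class.

THEOREM (3.1). *Let $\Gamma$ be a lattice in a connected simple Lie group $G$ with finite center and real rank at least two. A countable group ME to $\Gamma$ maps with finite kernel onto a lattice in $\operatorname{Aut}(\operatorname{Ad}G)$. Every coupling has a unique equivariant map to $\operatorname{Aut}(\operatorname{Ad}G)$, and this map sends its measure to a combination of atomic and Haar measures.*

The original proof uses cocycle superrigidity with real and $p$-adic targets, Margulis's superrigidity, smoothness of algebraic actions on spaces of measures, a result of Zimmer on linear groups [Zi3], and Ratner's theorem [Ra2]. The construction of the homomorphism was later reworked by Monod and Shalom [MS], Kida [Ki, Theorem 3.5], Furman [Fu2], and Bader, Furman and Sauer [BFS, §2]. The simplest proof known to us is the one obtained from the last two references. It gets the lattice property directly from the coupling, but it still needs Ratner's theorem to describe the measure.

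The main simplification here is that Ratner's theorem is replaced by the elementary Lemma 7.2. Its mechanism, polynomial divergence of nearby unipotent orbits, is Ratner's [Ra1]. The closest earlier treatment is Einsiedler's account [Ei] of $\mathrm{SL}_2(\mathbb R)$-invariant measures. Our situation is easier, because the stabilizer to be found is normal in a simple group, so one nontrivial element of it is enough. We therefore need no induction on stabilizers, no closed orbits, and no count of the finite $\Gamma$-orbits. The measure need not be ergodic.

Sections 4–6 follow the scheme of [Fu1] as streamlined in [Fu2] and [BFS], and we claim no new idea there. They are shortened by working directly on powers of $\Sigma$, and by drawing both Zariski density and all uniqueness statements from one recurrence lemma. That lemma is the proof of Borel's density theorem due to Furstenberg [Fur] and Dani [Da].

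## 2. Notation and some basic facts

Until the last part of Section 8 we assume that $G$ has trivial center. Let $\mathfrak g$ be its Lie algebra and put $H=\operatorname{Aut}(G)=\operatorname{Aut}(\mathfrak g)$. We identify $G$ with the identity component of $H$, which has finite index. Thus $\Gamma\subset G\subset H\subset \mathrm{GL}(\mathfrak g)$, and $\Gamma$ is a lattice in $H$. The Zariski closure $\mathbf G$ of $G$ is a connected, adjoint, $\mathbb R$-simple group, with $G=\mathbf G(\mathbb R)^0$ and $\mathbf G(\mathbb R)\subset H$.

The nilpotent elements of $\mathfrak g$ span a nonzero ideal, so $\mathfrak g$ has a basis $n_1,\dots,n_d$ of nilpotent elements. The groups $u^i_t=\exp(tn_i)$ generate $G$.

Given a coupling $(\Sigma,\sigma)$, we write $X$ and $Y$ for Borel fundamental domains of $\Lambda$ and $\Gamma$, respectively. After discarding an invariant null set, their translates partition $\Sigma$ exactly. Identities between measurable maps are understood almost everywhere.

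*Invariant measures.* We shall use the following observation repeatedly.

*Remark* 2.1. Let countable groups $\Gamma$ and $A$ have commuting measure-preserving actions on $(\Omega,m)$, and let $A$ have a fundamental domain $W$ of finite measure. As a measure on $\Omega/A$, the restriction $m|_W$ does not depend on $W$. Since $\gamma W$ is also a fundamental domain, this measure is $\Gamma$-invariant. Hence every $A$-invariant, $\Gamma$-equivariant map from $\Omega$ to a $\Gamma$-space sends $m|_W$ to a finite $\Gamma$-invariant measure.

LEMMA 2.2. *Let $V$ be a finite dimensional real representation of $G$. Every finite $\Gamma$-invariant measure $\mu$ on $\mathbb P(V)$ is carried by the $G$-fixed points.*

*Proof.* The finite measure $\int_{G/\Gamma}g\mu\,d(g\Gamma)$ is $G$-invariant and gives the same mass as $\mu$ to the complement of the fixed set. So we may assume that $\mu$ is $G$-invariant. For $v\ne0$ the vector $u^i_tv$ is a polynomial in $t$. As $t\to\infty$, the point $u^i_t[v]$ therefore converges to a point fixed by $u^i$. By Poincaré recurrence, almost every $[v]$ equals this limit. Thus almost every point is fixed by all the $u^i$, and hence by $G$. $\square$

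COROLLARY 2.3. (a) *A finite measure on $H$ invariant under conjugation by $\Gamma$ is carried by $e$. In particular, in the setting of Remark 2.1, an $A$-invariant map $D:\Omega\to H$ with $D(\gamma\omega)=\gamma D(\omega)\gamma^{-1}$ equals $e$.*

(b) *If $\mathbf L$ is a proper $\mathbb R$-subgroup of $\mathbf G$, then $\mathbf G(\mathbb R)/\mathbf L(\mathbb R)$ has no nonzero finite $\Gamma$-invariant measure.*

*Proof.* (a) Embed $H$ in $\mathbb P(\operatorname{End}(\mathfrak g)\oplus\mathbb R)$ by $h\mapsto[h:1]$, with $G$ acting by conjugation. By Lemma 2.2 the measure is carried by the centralizer of $G$ in $H=\operatorname{Aut}(G)$, which is trivial.

(b) By Chevalley's theorem, $\mathbf L$ is the stabilizer of a real line in a representation of $\mathbf G$ defined over $\mathbb R$. So $\mathbf G(\mathbb R)/\mathbf L(\mathbb R)$ embeds equivariantly in a projective space. It has no $G$-fixed point, since $G$ is Zariski dense. Apply Lemma 2.2. $\square$

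*Cocycles.* The next theorem is the only deep result we use, and the only place where the rank matters.

THEOREM 2.4 (Zimmer [Zi1], [Zi2, 5.2.5]). *Let $\Gamma$ act ergodically on a standard probability space $W$, preserving the measure, and let $c:\Gamma\times W\to\mathbf G(\mathbb R)$ be a measurable cocycle. Suppose that for no proper $\mathbb R$-subgroup $\mathbf L\subset\mathbf G$ is there a measurable map*

$$
f:W\to\mathbf G(\mathbb R)/\mathbf L(\mathbb R)\quad\text{with}\quad f(\gamma w)=c(\gamma,w)f(w).\tag{2.1}
$$

*Then $c(\gamma,w)=\phi(\gamma w)^{-1}\pi(\gamma)\phi(w)$ for some continuous homomorphism $\pi:G\to\mathbf G(\mathbb R)$ and some measurable $\phi:W\to\mathbf G(\mathbb R)$.*

Zimmer states this for actions of $G$. The usual lattice form above is his statement applied to the induced action on $G\times_\Gamma W$ and the induced cocycle.

The homomorphism $\pi$ is nontrivial, since otherwise $f=\phi^{-1}$ would satisfy (2.1) with $\mathbf L=\{e\}$. As $\mathfrak g$ is simple, $h=d\pi$ belongs to $H$, and $\pi(g)=hgh^{-1}$. Replacing $\phi$ by $h^{-1}\phi$, we may write the conclusion as

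$$
c(\gamma,w)=\phi(\gamma w)^{-1}\gamma\,\phi(w),\qquad \phi:W\to H.\tag{2.2}
$$

Ergodic components are assembled by a routine selection argument, carried out in greater generality in [FMW].

LEMMA 2.5. *Let $\mu=\int\mu_t\,d\eta(t)$ be the ergodic decomposition of a finite $\Gamma$-invariant measure on a standard Borel space $W$, and let $c$ be a Borel cocycle. If (2.2) has a solution $\phi$ for almost every $\mu_t$, then it has one for $\mu$.*

*Proof.* List the simple maps $\phi_1,\phi_2,\ldots:W\to H$ built from a countable algebra generating the Borel sets and a countable dense subset of $H$. For $s\in\mathbb N^{\mathbb N}$ put $\phi_s(w)=\lim_k\phi_{s(k)}(w)$, or $e$ if there is no limit. This is Borel in $(s,w)$, and for any finite measure on $W$, every measurable map to $H$ agrees almost everywhere with some $\phi_s$. The pairs $(t,s)$ for which $\phi_s$ solves (2.2) $\mu_t$-almost everywhere form a Borel set. Von Neumann's selection theorem gives a Borel choice $s(t)$ for almost every $t$. Take $\phi=\phi_{s(t)}$ on the component with index $t$. $\square$

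## 3. The theorem and the plan of its proof

THEOREM 3.1 (Furman). *Let $G$ be a connected simple Lie group with finite center and real rank at least two, let $\Gamma\subset G$ be a lattice, and put $H=\operatorname{Aut}(\operatorname{Ad}G)$. Let $\Lambda$ be any countable group ME to $\Gamma$. Then there is a homomorphism $\rho:\Lambda\to H$ whose kernel is finite and whose image is a lattice.*

*For every ME coupling $(\Sigma,\sigma)$ of $\Gamma$ with $\Lambda$ there is a measurable map $\Phi:\Sigma\to H$, unique up to null sets, with*

$$
\Phi(\gamma x\lambda)=\operatorname{Ad}(\gamma)\,\Phi(x)\,\rho(\lambda)\qquad(\gamma\in\Gamma,\ \lambda\in\Lambda).\tag{3.1}
$$

*The measure $\Phi_*\sigma$ is the sum of an atomic measure and nonnegative multiples of Haar measure on the cosets of $\operatorname{Ad}G$. The disintegration of $\sigma$ over $\Phi_*\sigma$ consists of probability measures.*

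*Remark* 3.2. The finite index subgroup $\Lambda'=\rho^{-1}(\operatorname{Ad}G)$ maps onto a lattice in $\operatorname{Ad}G$. Each set $\Phi^{-1}((\operatorname{Ad}G)h)$ is $\Gamma\times\Lambda'$-invariant. On it, $\Phi h^{-1}$ takes values in $\operatorname{Ad}G$ and is equivariant for $h\rho h^{-1}$. Several cosets can occur, for instance when $\Sigma=H$.

*Plan of the proof.*

*Step* 1. Superrigidity gives an equivariant map $F:\Sigma\times\Sigma\to H$ (Section 4).

*Step* 2. This map splits as $F(x,y)=\Phi(x)\Phi(y)^{-1}$, which defines $\Phi$ and $\rho$ (Section 5).

*Step* 3. Counting translates shows that $\rho$ has finite kernel and that its image is a lattice (Section 6).

*Step* 4. Polynomial divergence shows that the nonatomic part of $\Phi_*\sigma$ is $G$-invariant (Sections 7 and 8).

## 4. The self coupling of $\Gamma$

Fix a coupling $(\Sigma,\sigma)$ of $\Gamma$ with $\Lambda$.

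PROPOSITION 4.1. *There is a measurable map $F:\Sigma\times\Sigma\to H$ with*

$$
F(\gamma_1x\lambda,\ \gamma_2y\lambda)=\gamma_1F(x,y)\gamma_2^{-1}\qquad(\gamma_1,\gamma_2\in\Gamma,\ \lambda\in\Lambda).\tag{4.1}
$$

*Proof.* Let $\Gamma_1$ and $\Gamma_2$ be the copies of $\Gamma$ acting on the two coordinates, and let $\Lambda$ act diagonally. Then $X\times Y$ is a fundamental domain for $\Gamma_2\times\Lambda$, and $Y\times X$ is one for $\Gamma_1\times\Lambda$.

Define $\beta:\Sigma^2\to\Gamma$ by $\beta(x\lambda,\gamma y\lambda)=\gamma$ for $(x,y)\in X\times Y$. This map is $\Lambda$-invariant and $\Gamma_2$-equivariant. Writing $\gamma\omega$ for the action of $\Gamma_1$, put

$$
c(\gamma,\omega)=\beta(\gamma\omega)^{-1}\beta(\omega).
$$

This is $\Gamma_2\times\Lambda$-invariant in $\omega$, so it is a cocycle for the action of $\Gamma_1$ on $W=\Sigma^2/(\Gamma_2\times\Lambda)$. We regard maps on $W$ as invariant maps on $\Sigma^2$.

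Let $\int\mu_t\,d\eta(t)$ be the ergodic decomposition of the finite $\Gamma_1$-invariant measure on $W\cong X\times Y$. Extend $\mu_t$ from $X\times Y$ to a $\Gamma_2\times\Lambda$-invariant measure $m_t$ on $\Sigma^2$. Then $m_t$ is also $\Gamma_1$-invariant, and $\sigma\times\sigma=\int m_t\,d\eta(t)$. Hence $0<m_t(Y\times X)<\infty$ for almost every $t$.

For such $t$, suppose that $f$ satisfies (2.1) with respect to $\mu_t$. Then $\omega\mapsto\beta(\omega)f(\omega)$ is $\Gamma_1\times\Lambda$-invariant and $\Gamma_2$-equivariant. By Remark 2.1 it sends $m_t|_{Y\times X}$ to a nonzero finite $\Gamma$-invariant measure on $\mathbf G(\mathbb R)/\mathbf L(\mathbb R)$. This contradicts Corollary 2.3(b).

So Theorem 2.4 applies to almost every $\mu_t$, and Lemma 2.5 gives a solution $\phi:W\to H$ of (2.2). Put $F(\omega)=\phi(\omega)\beta(\omega)^{-1}$. Equation (2.2) says that $F(\gamma\omega)=\gamma F(\omega)$. The rest of (4.1) follows from the invariance of $\phi$ and the properties of $\beta$. $\square$

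## 5. Construction of $\Phi$ and $\rho$

PROPOSITION 5.1. *There are a homomorphism $\rho:\Lambda\to H$ and a measurable map $\Phi:\Sigma\to H$ satisfying (3.1). Every other such pair has the form $(h^{-1}\rho h,\ \Phi h)$ with $h\in H$. Moreover, $\rho$ determines $\Phi$.*

*Proof.* On $\Sigma^3$ consider

$$
D(x,y,z)=F(x,y)F(y,z)F(x,z)^{-1}.
$$

By (4.1), $D$ is invariant under the copies of $\Gamma$ acting on $y$ and $z$, and under the diagonal action of $\Lambda$. The product of these three groups has the fundamental domain $X\times Y\times Y$. Replacing $x$ by $\gamma x$ conjugates $D$ by $\gamma$. Hence $D=e$, by Corollary 2.3(a).

By Fubini's theorem there is a point $z_0$ for which $\Phi(x)=F(x,z_0)$ satisfies

$$
\Phi(\gamma x)=\gamma\,\Phi(x),\qquad F(x,y)=\Phi(x)\Phi(y)^{-1}.
$$

The identity $F(x\lambda,y\lambda)=F(x,y)$ now reads

$$
\Phi(x)^{-1}\Phi(x\lambda)=\Phi(y)^{-1}\Phi(y\lambda).
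$$

So both sides equal a constant $\rho(\lambda)$. This gives (3.1), and expanding $\Phi(x\lambda\lambda')$ in two ways shows that $\rho$ is a homomorphism.

Let $(\rho',\Phi')$ be another pair. Then $F'(x,y)=\Phi'(x)\Phi'(y)^{-1}$ also satisfies (4.1). Corollary 2.3(a), applied to $F'F^{-1}$ with $A=\Gamma_2\times\Lambda$, gives $F'=F$. Thus $\Phi(x)^{-1}\Phi'(x)$ is a constant $h$, and $\rho'=h^{-1}\rho h$. If $\rho'=\rho$, the same corollary applied to $\Phi'\Phi^{-1}$ with $A=\Lambda$ gives $\Phi'=\Phi$. $\square$

## 6. The kernel of $\rho$ is finite and its image is a lattice

Put $\nu=\Phi_*\sigma$ and $\Delta=\rho(\Lambda)$.

LEMMA 6.1. *The measure $\nu$ is finite on compact sets, $\ker\rho$ is finite, and $\Delta$ is a lattice in $H$.*

*Proof.* For compact $C\subset H$, discreteness of $\Gamma$ gives

$$
\nu(C)=\int_Y\#\{\gamma\in\Gamma:\gamma\Phi(y)\in C\}\,d\sigma(y)\le\sigma(Y)\cdot\#(\Gamma\cap CC^{-1})<\infty.
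$$

Choose a compact $C$ such that $X_0=X\cap\Phi^{-1}(C)$ has positive measure. If $K\subset H$ is compact, the sets $X_0\lambda$ with $\rho(\lambda)\in K$ are disjoint and lie in $\Phi^{-1}(CK)$. Hence

$$
\#\rho^{-1}(K)\le\nu(CK)/\sigma(X_0)<\infty.
$$

So $\ker\rho$ is finite and $\Delta$ is discrete.

By Remark 2.1, the map $x\mapsto\Phi(x)\Delta$ sends $\sigma|_X$ to a nonzero finite $\Gamma$-invariant measure $\mu$ on $H/\Delta$. Then $\int_{H/\Gamma}h\mu\,d(h\Gamma)$ is a nonzero finite $H$-invariant measure on $H/\Delta$. $\square$

Summing over the translates of $X$ shows that $\nu$ is a multiple of the lift of $\mu$:

$$
\nu(S)=|\ker\rho|\int_{H/\Delta}\#(S\cap h\Delta)\,d\mu(h\Delta)\qquad(S\subset H\text{ Borel}).\tag{6.1}
$$

## 7. $\Gamma$-invariant measures on $H/\Delta$

PROPOSITION 7.1. *Let $\Delta$ be a discrete subgroup of $H$. Every $\Gamma$-invariant probability measure $\theta$ on $H/\Delta$ without atoms is $G$-invariant.*

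*Preliminaries.* Let $G$ act diagonally on $Z=G/\Gamma\times H/\Delta$. We write $\tau_g(b,q)=(b,gq)$ for its action on the second coordinate alone, so that

$$
g'\,\tau_g\,g'^{-1}=\tau_{g'gg'^{-1}}\qquad(g,g'\in G).\tag{7.1}
$$

The probability measure

$$
M=\int_{G/\Gamma}\delta_{g\Gamma}\times g\theta\ d(g\Gamma)
$$

is invariant under the diagonal action. Let $M=\int M_z\,dM(z)$ be its ergodic decomposition, where each $M_z$ is a $G$-invariant probability measure.

Moore's theorem ([Mo], [Zi2, §2.2]) says that in a unitary representation of $G$, a vector fixed by a closed noncompact subgroup is fixed by $G$. So the $u^i$-invariant functions in $L^2(M)$ are the $G$-invariant ones. By Birkhoff's theorem, for each $i$ and each $f\in C_c(Z)$,

$$
\frac1T\int_0^Tf(u^i_tz)\,dt\longrightarrow M_z(f)\qquad(T\to\infty)\tag{7.2}
$$

for almost every $z$.

Call a Borel set $E\subset Z$ *uniform* if, for each $i$ and $f$, the convergence (7.2) holds uniformly on $E$. Egorov's theorem, applied to a countable subset of $C_c(Z)$ dense in the supremum norm, shows that every Borel set of positive measure contains a uniform set of positive measure. A uniform set $E$ has two properties:

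1. The function $z\mapsto M_z(f)$ is continuous on $E$, being a uniform limit of continuous functions.
2. For fixed $0<\delta<1$, the averages of $f(u^i_tz)$ over $[(1-\delta)T,T]$ also converge to $M_z(f)$ uniformly on $E$. Indeed, they are fixed linear combinations of the averages over $[0,T]$ and $[0,(1-\delta)T]$.

LEMMA 7.2. *Let $E$ be uniform, and let $z\in E$ be a limit of points $z_k\in E\setminus\{z\}$ having the same first coordinate as $z$. Then $M_z$ is invariant under $\tau_g$ for every $g\in G$.*

*Proof.* By (7.1) and the $G$-invariance of $M_z$, the elements $g$ for which $\tau_g$ preserves $M_z$ form a closed normal subgroup of $G$. Since $G$ is simple with trivial center, it suffices to find one such $g\neq e$.

For large $k$ we can write $z_k=\tau_{\exp v_k}z$, where $0\ne v_k\in\mathfrak g$ and $v_k\to0$. As $\mathfrak g$ has trivial center, after passing to a subsequence there is an $i$ with $[n_i,v_k]\ne0$ for all $k$. Put $u_t=u^i_t$. Then $\operatorname{Ad}(u_t)v_k$ is a nonconstant polynomial in $t$ of degree less than $d=\dim\mathfrak g$, and

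$$
u_tz_k=\tau_{\exp(\operatorname{Ad}(u_t)v_k)}\,u_tz.\tag{7.3}
$$

Fix a norm on $\mathfrak g$ and $r>0$ such that $\exp$ is injective on the closed ball of radius $r$. We may assume that $\|v_k\|<r$ for all $k$. Let $T_k$ be the first positive time at which $\|\operatorname{Ad}(u_t)v_k\|=r$. Since $v_k\to0$, we have $T_k\to\infty$. The polynomials

$$
p_k(s)=\operatorname{Ad}(u_{sT_k})v_k
$$

have bounded degree and are bounded by $r$ on $[0,1]$. Passing to a subsequence, we may assume that they converge uniformly there to a polynomial $p$. Then $\|p(1)\|=r$, so $g=\exp p(1)\ne e$.

Let $f\in C_c(Z)$ and $\varepsilon>0$. The function $f\circ\tau_{g'}$ depends continuously on $g'$ in the supremum norm. So there is $0<\delta<1$ such that, for all large $k$,

$$
\|f\circ\tau_{\exp p_k(s)}-f\circ\tau_g\|_\infty\le\varepsilon\qquad(1-\delta\le s\le1).
$$

By (7.3),

$$
|f(u_tz_k)-(f\circ\tau_g)(u_tz)|\le\varepsilon\qquad((1-\delta)T_k\le t\le T_k).
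$$

Average over this interval and let $k\to\infty$. By properties 1 and 2, the first average tends to $M_z(f)$ and the second to $M_z(f\circ\tau_g)$. As $\varepsilon$ is arbitrary, $M_z(f)=M_z(f\circ\tau_g)$. $\square$

*Proof of Proposition* 7.1. The set of $z$ for which $M_z$ is not invariant under every $\tau_g$ is Borel, since countably many $f$ and $g$ suffice to test this. Suppose that it has positive measure, and choose a uniform subset $E$ of positive measure.

Some fiber $E\cap(\{g\Gamma\}\times H/\Delta)$ then has positive measure for $g\theta$. This measure has no atoms, so the fiber is uncountable and contains a point which is not isolated in it. That contradicts Lemma 7.2.

Hence $M$ is invariant under every $\tau_g$. By uniqueness of disintegration over $G/\Gamma$, almost every $g\theta$ is invariant under a fixed countable dense subgroup of $G$, and therefore under $G$. So $\theta$ is $G$-invariant. $\square$

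## 8. End of the proof of Theorem 3.1

*The measure $\Phi_*\sigma$.* The atomic and nonatomic parts of the measure $\mu$ of Section 6 are both $\Gamma$-invariant. By Proposition 7.1 the nonatomic part is $G$-invariant. By (6.1) and Lemma 6.1, $\nu$ is therefore the sum of an atomic measure and a left $G$-invariant Radon measure. On each coset of $G$, the latter is a multiple of Haar measure. Finally, $\nu=\Phi_*\sigma$ is $\sigma$-finite, so the disintegration theorem writes $\sigma=\int\sigma_h\,d\nu(h)$ with $\sigma_h$ a probability measure on $\Phi^{-1}(h)$.

*One homomorphism serves for all couplings.* Given a second coupling $\Sigma_1$, apply Proposition 5.1 to $\Sigma\sqcup\Sigma_1$. By the uniqueness statement on $\Sigma$, a right translation turns the resulting pair into an extension of $(\rho,\Phi)$. Restricting to $\Sigma_1$ gives a map that is equivariant for the same $\rho$. This proves the theorem when $G$ has trivial center.

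*Groups with finite center.* Let $N$ be the intersection of $\Gamma$ with the center of $G$. The group $\Lambda$ need not act freely on $N\backslash\Sigma$, so we first enlarge $\Sigma$. Let $B$ be a standard probability space with a free measure-preserving $\Gamma$-action, such as the free part of the shift on $[0,1]^\Gamma$. Let $\Lambda$ act trivially on $B$, and put

$$
\Sigma'=N\backslash(\Sigma\times B).
$$

This is a coupling of the lattice $\operatorname{Ad}\Gamma=\Gamma/N$ with $\Lambda$. Indeed, $Y\times B$ gives a fundamental domain for $\Gamma/N$. The finite group $N$ acts freely on $(\Sigma\times B)/\Lambda\cong X\times B$, and a Borel fundamental domain for that action gives one for $\Lambda$.

The center-free case provides $\rho$ and an equivariant map $\Phi'$ on $\Sigma'$, which we lift to $\Sigma\times B$. The map

$$
(x,b,b')\mapsto\Phi'(x,b)\Phi'(x,b')^{-1}
$$

on $\Sigma\times B\times B$ is $\Lambda$-invariant, and the action of $\gamma$ conjugates it by $\operatorname{Ad}(\gamma)$. By Remark 2.1 and Corollary 2.3(a) it equals $e$. So $\Phi'(x,b)=\Phi(x)$ for a map $\Phi$ satisfying (3.1).

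Any map satisfying (3.1) induces an equivariant map on $\Sigma'$, so $\Phi$ is unique. The measure $\Phi_*\sigma$ is $|N|$ times the image of the measure of $\Sigma'$. It therefore has the required form and is $\sigma$-finite, which gives the disintegration as before. $\square$
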